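\documentclass{article}

\usepackage[english]{babel}
\usepackage{amssymb, amsmath}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\Z{\boldsymbol{\mathsf Z}}
\def\R{\boldsymbol{\mathsf R}}
\def\d{\partial}
\DeclareMathOperator{\sk}{sk}

\newenvironment{claim}[1]
  {\par\addvspace{\medskipamount}\noindent{\bf #1} \it}
  {\par\addvspace{\medskipamount}}
\newenvironment{demo}[1]
  {\par\addvspace{\medskipamount}\noindent{\it #1} }
  {\quad$\square$\par\addvspace{\medskipamount}}

\begin{document} \frenchspacing

\title{A short proof of the iterated sum formula \\
       for a spheroid's homotopy class, 2--torsion included}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
Consider $n$--spheroids $a\colon(I^n,\d I^n)\to(X,*)$ in a simply
connected space $X$ whose homotopy groups are finitely generated, and
fix a finite open cover of $I^n$. Podkorytov expressed
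$[a]\otimes1\in\pi_n(X)\otimes\Z[1/2]$ as a sum in which each term
involves $a$ only on a union of at most $(n-1)!$ members of the cover.
We give a short elementary proof of this theorem. The proof yields
such an expression for $[a]\in\pi_n(X)$ itself.
\end{abstract}


\section*{1. Introduction}

For a pointed space $X$, write $\Pi_n(X)$ for the set of
\textit{$n$--spheroids}, that is, maps $a\colon(I^n,\d I^n)\to(X,*)$,
and $[a]$ for the class of $a$ in $\pi_n(X)$. If $E\subset I^n$ is
open, $\Pi(E,X)$ stands for the set of maps
$(E,E\cap\d I^n)\to(X,*)$. If $\Gamma$ is a cover, $\Gamma(r)$
consists of the unions of $r$ or fewer of its members.

Following Podkorytov \cite{P}, we say that a function $f$ from
$\Pi_n(X)$ to an abelian group $A$ has \textit{degree at most $r$} if
every finite open cover $\Gamma$ of $I^n$ admits functions
$f_E\colon\Pi(E,X)\to A$ with
$$
f(a)=\sum_{E\in\Gamma(r)}f_E(a|_E),\qquad a\in\Pi_n(X).
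$$

\begin{claim}{1.1. Theorem.}
If a simply connected space $X$ has finitely generated homotopy
groups, then the function $\Pi_n(X)\to\pi_n(X)$, $a\mapsto[a]$, has
degree at most $(n-1)!$ for every $n\ge1$.
\end{claim}

Composing the $f_E$ with $\pi_n(X)\to\pi_n(X)\otimes\Z[1/2]$ gives
the main result of \cite{P}. It is suggested there that both the
factor $\Z[1/2]$ and the factorial might be unnecessary. Theorem~1.1
removes the former; we do not address the latter.

From \cite{P} we take the plan of descending from $n$ to $n-1$ at the
cost of a factor $n-1$, and the simplex-by-simplex deformation of
Lemma~3.1. The obstacle to this plan is that $\Omega X$ need not be
simply connected. The larger part of \cite{P} is spent on mapping
$\Omega X$ to a simply connected space so that the higher homotopy
groups are split injected after inverting~2. That takes spectral
sequence computations for Moore spaces, an analysis of subquotients
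of $K(G,1)$, and Serre's mod~$\mathcal C$ theory.

We dispense with this construction and use the universal cover $W$ of
the loop space. A piece of a spheroid determines the corresponding
piece of its lift to $W$ only up to a deck transformation. We record
this transformation by a map $\theta$ to $\R^k$ and cancel it by
means of loop multiplication (\S\,2 and \S\,3.C). The general
position argument of \cite{P} is replaced by an explicit simplicial
map (\S\,3.B). Two classical ideas lie behind this. Lemma~2.1 is a
variant of splitting a torus off an H-space with free abelian
fundamental group, and $\theta$ plays the part of the primitive in
Whitehead's formula for the Hopf invariant \cite{W}.

An earlier paper \cite{P05} gives a related formula over $\Z$, with
$r$ depending only on $n$, which is valid on a finite set of
spheroids chosen in advance. For a linearized notion of degree, see
\cite{P09, P12}; for explicit cochain formulas that detect torsion in
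particular targets, see \cite{Mu}. No result of these papers or of
\cite{P} is used below.

\paragraph*{Conventions and notation.}
Continuity is required of maps but not of functions. Basepoints are
denoted by $*$. An object built from a spheroid $a$ \textit{depends
only on} $a|_E$ if it is the same for any two spheroids that agree on
$E$. To show that $f$ has degree at most $r$, it suffices to write
$f(a)$, for each $\Gamma$, as a finite sum whose every term depends
only on $a|_E$ for some $E\in\Gamma(r)$. Indeed, one then collects
the terms with the same $E$ and puts $f_E=0$ on maps that are not
restrictions of spheroids.

A \textit{box} is a product of intervals $[0,N_i]$ with positive
integers $N_i$. We identify it with the standard cube by rescaling,
and give it the Freudenthal triangulation: the simplices are spanned
by lattice points $v_0\le\ldots\le v_j$ (coordinatewise order) that
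lie in one unit lattice cube. The $j$--skeleton is denoted by
$\sk_j$. Distances are taken in the maximum norm, and balls are
closed. A map of boxes that takes each face into the corresponding
face is linearly homotopic to the rescaling through such maps, so
composition with it preserves the classes of spheroids.


\section*{2. Cancelling deck transformations}

We need two standard facts, only to have a universal cover at our
disposal (see \cite{Hu, Mi}). Every path-connected pointed space
receives a pointed weak equivalence from a simplicial complex with
the metric topology. The loop space of such a complex is an ANR, and
so is metrizable and locally contractible.

Let $Y$ be a simply connected complex of this kind, and let
$p\colon W\to\Omega Y$ be the universal cover. Assume that the group
$G=\pi_1(\Omega Y)=\pi_2(Y)$ is finitely generated, and write
$$
G=\Z/d_1\Z\oplus\ldots\oplus\Z/d_k\Z,\qquad d_i\ge0.
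$$
Through the projection $\Z^k\to G$, the group $\Z^k$ acts on $W$ by
deck transformations $w\mapsto gw$.

\begin{claim}{2.1. Lemma.}
There is a map $\rho\colon W\times\R^k\to W$ such that

{\rm(a)} $\rho(gw,v+g)=\rho(w,v)$ for all $g\in\Z^k$;

{\rm(b)} $\rho(*,v)=*$ for all $v\in\R^k$;

{\rm(c)} the map $w\mapsto\rho(w,0)$ induces the identity on homotopy
groups.
\end{claim}

\begin{demo}{Proof.}
Lift the multiplication of loops to a multiplication on $W$ with
${*}\cdot{*}=*$. The map $w\mapsto w\cdot{*}$ is homotopic to the
identity. Since the multiplication of loops induces addition on $G$,
we have $(gw)\cdot(g'w')=(g+g')(w\cdot w')$.

Represent the negative of the $i$th generator of $G$ by a pointed
1--periodic map $\R\to\Omega Y$, and let $\gamma_i\colon\R\to W$ be
its lift with $\gamma_i(0)=*$. With any fixed bracketing, put
$$
\gamma(v)=\gamma_1(v_1)\cdot\ldots\cdot\gamma_k(v_k),\qquad
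\rho_0(w,v)=w\cdot\gamma(v)
$$
(the empty product is $*$). Then $\gamma(v+g)=(-g)\gamma(v)$, so
$\rho_0$ satisfies (a). It satisfies (c) because $\gamma(0)=*$.

To get (b), we alter $\rho_0$ over a neighbourhood of the basepoint.
Each $\gamma_i$ descends to a map $\R/d_i\Z\to W$, which is
null-homotopic as $W$ is simply connected. Multiplying these
null-homotopies, we obtain a homotopy $\gamma^\tau\colon\R^k\to W$
from $\gamma^0=\gamma$ to $\gamma^1=*$ that is invariant under
translations by $\ker(\Z^k\to G)$. Take a connected, evenly covered
open neighbourhood of $*$ in $\Omega Y$, the sheet $U\ni*$ above it,
and a map $\beta\colon\Omega Y\to[0,1]$ with $\beta(*)=1$ and support
in $p(U)$. Put
$$
\rho(gw,v+g)=w\cdot\gamma^{\beta(p(w))}(v),\qquad
w\in U,\quad v\in\R^k,\quad g\in\Z^k,
$$
and $\rho=\rho_0$ at all other points. This is well defined by the
invariance of $\gamma^\tau$, and continuous because the formula gives
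$\rho_0$ wherever $\beta$ vanishes. Properties (a) and (b) hold by
construction. Scaling $\beta$ down to zero deforms $\rho$ to
$\rho_0$. As $W$ is simply connected, this free homotopy proves (c).
\end{demo}


\section*{3. Lowering the dimension}

Throughout, $K$ is the box $[0,N]^n$, identified with $I^n$.


\subsection*{3.A. Making spheroids constant on the 1--skeleton}

\begin{claim}{3.1. Lemma.}
Let $e\colon Y\to X$ be a pointed weak equivalence of simply
connected spaces. There is a function $\Pi_n(X)\to\Pi_n(Y)$,
$a\mapsto\bar a$, such that $e_*[\bar a]=[a]$, $\bar a(\sk_1K)=*$,
and $\bar a|_\sigma$ depends only on $a|_\sigma$ for each simplex
$\sigma$ of $K$.
\end{claim}

\begin{demo}{Proof.}
We build $\bar a$, together with a homotopy from $a$ to
$e\circ\bar a$, on the simplices in order of increasing dimension. On
$\d K$ both are constant. On the remaining vertices and edges,
$\bar a$ is constant, and the homotopy exists since $X$ is simply
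connected. On a higher simplex $\sigma$, both extend from $\d\sigma$
since $e$ is a weak equivalence. By induction, the extension problem
on each $\sigma$ is determined by $a|_\sigma$. Fix one solution for
every $\sigma$ and every possible $a|_\sigma$.
\end{demo}

Each oriented triangle $\sigma$ of $K$ now has a class
$g_a(\sigma)=[\bar a|_\sigma]\in\pi_2(Y)$. Extend $g_a$ linearly to
simplicial 2--chains. If $\psi\colon D\to K$ is a simplicial map of a
rectangle, then $\bar a\circ\psi$ is a 2--spheroid, and
\begin{equation}\label{add}
[\bar a\circ\psi]=g_a(\psi_\#D),
\end{equation}
where $D$ also denotes the fundamental chain of the rectangle.
Indeed, the two sides have the same image under the Hurewicz
isomorphism $\pi_2(Y)\to H_2(Y,*)$.


\subsection*{3.B. Sweeping the cube by lines and planes}

Let $n\ge3$. Put
$$
M=N+1,\qquad C=[0,NM^2]^{n-2},\qquad S=[0,NM],\qquad T=[0,N].
$$

\begin{claim}{3.2. Lemma.}
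There is a simplicial map $\Psi\colon C\times S\times T\to K$ that
takes each face into the corresponding face and has the following
property. For each unit lattice cube $Q=Q'\times Q''$ of $C\times S$,
there is a subcomplex $L\subset K$, a union of $n-1$ balls of
radius~$2$, such that
$$
\Psi(Q\times T)\subset L\cup\sk_1K,\qquad
\Psi(Q'\times S\times T)\subset L\cup\sk_2K.
$$
\end{claim}

\begin{demo}{Proof.}
Send a lattice point $(y,s,t)$ to $(x_1,\ldots,x_n)$, where
$$
x_n=t,\qquad
x_{n-1}=\Bigl\lfloor\frac{s+x_n}M\Bigr\rfloor,\qquad
x_i=\Bigl\lfloor\frac{y_i+Mx_{n-1}+x_n}{M^2}\Bigr\rfloor
\quad(i\le n-2).
$$
We have $0\le x_n<M$ and $0\le Mx_{n-1}+x_n<M^2$. Hence the values
lie in $K$, faces go to the corresponding faces, and each coordinate
of $x$ varies by at most 1 on a unit cube. The rule also preserves
order, so it defines a simplicial map $\Psi$.

Let $(y^0,s^0)$ be the lowest vertex of $Q$. Put
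$m_i=\lfloor y^0_i/M^2\rfloor$ and $m=\lfloor s^0/M\rfloor$, and
abbreviate $(x_{n-1},x_n)$ to $z$. The formulas show the following.

(i) Let $y_i\in\{y^0_i,y^0_i+1\}$. Then $x_i\in\{m_i,m_i+1\}$. For a
given $z$, both values of $y_i$ yield the same $x_i$, unless $M^2$
divides $y^0_i+1+Mx_{n-1}+x_n$. This happens for exactly one lattice
point $z=z_i$ of $[0,N]^2$.

(ii) Let $s\in\{s^0,s^0+1\}$. Then $x_{n-1}\in\{m,m+1\}$. For a given
$t$, both values of $s$ yield the same $x_{n-1}$, unless $M$ divides
$s^0+1+t$. This happens for exactly one $t=t_0$ in $T$. Put
$z_0=(m,t_0)$.

Let $L$ be the union of the balls of radius 2 in $K$ about the points
$$
(m_1,\ldots,m_{n-2},z_j),\qquad j=0,\ldots,n-2.
$$
Take a simplex $\sigma\subset Q'\times S\times T$ with
$\Psi(\sigma)\not\subset L$. Since $\Psi(\sigma)$ has diameter at
most 1, its vertices are at distance greater than 1 from all these
centres. By (i), the vertices of $\Psi(\sigma)$ have
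$z\ne z_1,\ldots,z_{n-2}$, and so are determined by their $z$. These
$z$ span a simplex of $[0,N]^2$, whence $\dim\Psi(\sigma)\le2$. If
moreover $\sigma\subset Q\times T$, then (ii) shows that the vertices
have $t\ne t_0$, and so are determined by their $t$. As $t$ takes at
most two values on them, $\dim\Psi(\sigma)\le1$.
\end{demo}


\subsection*{3.C. Passing to the universal cover}

Let $n\ge3$, and let $X$ be simply connected with $\pi_2(X)$ finitely
generated. Choose a weak equivalence $Y\to X$ from a complex as in
\S\,2, and let $W$, $G$, $\rho$ be as in that section. We have the
isomorphism
$$
\xi\colon\pi_n(X)\cong\pi_n(Y)\cong\pi_{n-1}(\Omega Y)
\cong\pi_{n-1}(W).
$$

\begin{claim}{3.3. Lemma.}
For every finite open cover $\Gamma$ of $I^n$, one can find a
function $\Phi\colon\Pi_n(X)\to\Pi_{n-1}(W)$ with $[\Phi(a)]=\xi[a]$
and a finite open cover $\Delta$ of $I^{n-1}$ with the following
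property: for each $F\in\Delta$, there is $E\in\Gamma(n-1)$ such that
$\Phi(a)|_F$ depends only on $a|_E$.
\end{claim}

\begin{demo}{Proof.}
Take $N$ so large that every ball of radius 2 in $K$ lies in a member
of $\Gamma$. Apply Lemmas 3.1 and 3.2, and identify the box
$B=C\times S$ with $I^{n-1}$.

\smallskip
\textit{Construction.}
For $a\in\Pi_n(X)$, define a spheroid $b\colon B\to\Omega Y$ by
$$
b(u)(t)=\bar a(\Psi(u,t)),\qquad u\in B,\quad t\in T.
$$
As $\d B$ is connected, $b$ lifts to a spheroid
$\tilde b\colon B\to W$, and $[\tilde b]=\xi[a]$.

Fix a set-theoretic section of $\Z^k\to G$ that takes 0 to 0, and an
orientation of each triangle $\sigma$ of $K$. Let
$h_a(\sigma)\in\Z^k$ be the value of the section at $g_a(\sigma)$,
and extend $h_a$ linearly to 2--chains. Then $h_a(\sigma)$ depends
only on $a|_\sigma$ and vanishes for $\sigma\subset\d K$. For a
lattice point $u=(y,s)$ of $B$, put
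$$
D_u=\{y\}\times[0,s]\times T,\qquad
\theta(u)=h_a(\Psi_\#D_u)\in\Z^k
$$
(the 2--chain $D_u$ is zero if $s=0$). By \eqref{add}, the image of
$\theta(u)$ in $G$ is the class of the loop $b|_{\{y\}\times[0,s]}$.
Since $\tilde b(y,0)=*$, it follows that
\begin{equation}\label{deck}
(-\theta(u))\,\tilde b(u)=*
\qquad\text{for every lattice point $u\in B$.}
\end{equation}
Extend $\theta$ affinely over the simplices to a map $B\to\R^k$, and
put
$$
c(u)=\rho(\tilde b(u),\theta(u)),\qquad u\in B.
$$
By 2.1(b), the maps $u\mapsto\rho(\tilde b(u),\tau\theta(u))$,
$\tau\in[0,1]$, are all spheroids. Hence $[c]=[\tilde b]=\xi[a]$ by
2.1(c).

\smallskip
\textit{Locality.}
Let $Q=Q'\times Q''$ be a unit lattice cube of $B$, with $L$ as in
Lemma~3.2. We claim that $c|_Q$ depends only on $a|_L$. Choose a
vertex $u_0$ of $Q$. By 2.1(a),
$$
c(u)=\rho\bigl((-\theta(u_0))\,\tilde b(u),\
\theta(u)-\theta(u_0)\bigr),\qquad u\in Q.
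$$
By \eqref{deck}, the first argument is the unique lift of $b|_Q$ that
takes $u_0$ to $*$. It depends only on $a|_L$, because
$\Psi(Q\times T)\subset L\cup\sk_1K$.

For the second argument, it suffices to treat $\theta(u')-\theta(u)$,
where $u=(y,s)$ and $u'=(y',s')$ are vertices of $Q$ that differ in
one coordinate. Modulo chains in $\d(B\times T)$, we have
$$
D_{u'}-D_u=\pm\,[u,u']\times T\pm\d V,
$$
where $V=0$ if $y=y'$, and $V=[y,y']\times[0,s]\times T$ otherwise.
Here $[u,u']\times T$ is a 2--chain in $Q\times T$, and $V$ is a
3--chain in $Q'\times S\times T$. By Lemma~3.2, $\Psi_\#$ takes both
to chains in $L$. Thus $\Psi_\#(D_{u'}-D_u)$ is a chain in
$L\cup\d K$, and the value of $h_a$ on it, which is
$\theta(u')-\theta(u)$, depends only on $a|_L$. The claim follows. By
the choice of $N$, the set $L$ lies in some $E\in\Gamma(n-1)$.

\smallskip
\textit{The cover.}
Let $\kappa\colon B\to B$ apply to each coordinate a nondecreasing
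map $\R\to\R$ that equals $j$ near each integer $j$. Then $\kappa$
preserves faces, and the interiors in $B$ of the sets
$\kappa^{-1}(Q)$ cover $B$. Take them for $\Delta$, and put
$\Phi(a)=c\circ\kappa$.
\end{demo}

\begin{demo}{\bf Proof of Theorem~1.1.}
The case $n=1$ is trivial. Let $\Gamma$ be a finite open cover of
$I^n$. If $n=2$, choose $N$ so that each triangle of $K$ lies in a
member of $\Gamma$, and apply Lemma~3.1 to the identity of $X$. By
\eqref{add}, $[a]=\sum_\sigma g_a(\sigma)$, the sum being over the
positively oriented triangles. Each term depends only on $a|_\sigma$,
so the degree is at most 1.

Now let $n\ge3$, and assume the theorem for $n-1$. The space $W$ is
simply connected, and its groups $\pi_j(W)\cong\pi_{j+1}(X)$,
$j\ge2$, are finitely generated. Take $\Phi$ and $\Delta$ from
Lemma~3.3. The theorem for $W$ and $\Delta$ provides functions
$f_F\colon\Pi(F,W)\to\pi_{n-1}(W)$ with
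$$
[a]=\xi^{-1}[\Phi(a)]=
\sum_{F\in\Delta((n-2)!)}\xi^{-1}f_F(\Phi(a)|_F).
$$
Each $F$ here is a union of at most $(n-2)!$ members of $\Delta$. By
Lemma~3.3, the corresponding term depends only on the restriction of
$a$ to a union of at most $(n-1)\cdot(n-2)!=(n-1)!$ members of
$\Gamma$.
\end{demo}


\end{document}
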